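\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\dd}{\partial}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Po}{\operatorname{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem1}{Theorem 1}
\newtheorem*{Theorem2}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[A direct approach to Yoneda algebras generated in low degrees]{A direct approach to local rings\\ whose Yoneda algebra\\ is generated in low degrees}
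\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hoffmeier and \c Sega relates three properties of a local ring $(R,\fm,k)$ defined by equations of order at least $t$: the vanishing of $\Tor^R(\fm^t,k)\to\Tor^R(\fm^{t-1},k)$, the Golod property of $R\to R/\fm^t$, and the generation of $\Ext_R(k,k)$ in degrees $1$ and $2$. We give a short proof that uses only basic homological algebra. It rests on one lemma about the homotopies of a minimal complex. The same lemma yields their results on compressed Gorenstein rings, with no need for the Poincar\'e series of such rings.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a commutative noetherian local ring $(R,\fm,k)$. For $n\ge 1$, write $\nu_n\colon\fm^n\to\fm^{n-1}$ for the inclusion and $\rho_n\colon R\to R/\fm^n$ for the projection. One calls $\fm^n$ a {\it small} submodule of $\fm^{n-1}$ when all the maps
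$$
\Tor_i^R(\nu_n,k)\colon\Tor_i^R(\fm^n,k)\to\Tor_i^R(\fm^{n-1},k)
$$
vanish. This happens for $n\gg0$, by Levin \cite{Levin}. By Roos \cite{Roos}, it happens for $n=2$ exactly when the Yoneda algebra $\Ext_R(k,k)$ is generated in degree $1$. The main theorem of Hoffmeier and \c Sega \cite{HS} extends the second result.

\begin{Theorem1}
Write $\widehat R=Q/I$, where $(Q,\fn,k)$ is a regular local ring and $I\subseteq\fn^t$ for some $t\ge2$. The conditions below are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\fm^t$ is small in $\fm^{t-1}$.
\item $\rho_t$ is a Golod homomorphism.
\item $\rho_n$ is a Golod homomorphism whenever $t\le n\le 2t-2$.
\item $\Ext_R(k,k)$ is generated in degrees $1$ and $2$, and $I\cap\fn^{t+1}\subseteq\fn I$.
\end{enumerate}
\end{Theorem1}

The proof in \cite{HS} compares $R$ with $Q/\fn^t$. It draws on Levin's theorem \cite{LevinExt} that the Yoneda algebra of $Q/\fn^t$ is generated in degrees $1$ and $2$, on Lescot's theory of inert modules \cite{Lescot}, on results about Golod modules and about small homomorphisms onto Golod rings, and on a criterion from \cite{RS} proved with Massey operations.

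The proof given here uses none of these, and no DG algebra resolutions. If $F$ is the minimal free resolution of $k$, we show that each condition amounts to the following: an element $u\in F$ of positive degree with $\dd u\in\fm^tF$ lies in $\fm F$. The one substantial step is Lemma \ref{key}, a short induction on the generators of $\fm$.

That lemma also applies to $\Hom_R(F,R)$, and this leads to the second theorem of \cite{HS}. Compressed rings are defined in \ref{compressed}.

\begin{Theorem2}
Let $R$ be a compressed Gorenstein local ring with embedding dimension $e\ge2$ and socle degree $s$, where $2\le s\ne3$. Put $t=\lceil (s+1)/2\rceil$.
\begin{enumerate}[\quad\rm(1)]
\item For $n\ge2$, $\fm^n$ is small in $\fm^{n-1}$ exactly when $n=s+2-t$ or $n>s$.
\item For $n\ge1$, $\rho_n$ is Golod exactly when $n\ge s+2-t$.
\item For even $s$, the algebra $\Ext_R(k,k)$ is generated in degrees $1$ and $2$.
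\end{enumerate}
\end{Theorem2}

The restriction $e\ge2$, and the restriction $n\ge2$ in (1), are not printed in \cite{HS}, but they are necessary; see Remark \ref{edge}. In \cite{HS}, Theorem 2 is deduced from the main results of Rossi and \c Sega \cite{RS}: a Golod homomorphism from a hypersurface onto $R$, a formula for the Poincar\'e series of $k$, and the Golod property of the rings $R/\fm^n$. Other routes to that homomorphism were later found by Croll et al.\ \cite{Croll} and Gupta \cite{Gupta}. We do not need any of these results. We use only a length count from \cite{RS} and the minimality of the acyclic closure of $k$.

The closest precedent for Lemma \ref{key} is \cite[\S2]{Croll}, where the acyclic closure is shown to be generated over the Koszul complex by elements with boundary in $\fm^{t-1}F$. That paper obtains from this sufficient conditions, in terms of Koszul homology, for several of the properties above. Other borrowed ideas are credited where they occur.

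Section 1 proves three lemmas of a standard nature. Sections 2 and 3 treat Theorems 1 and 2, respectively.

\section{Preliminaries}

The properties under discussion are unaffected by completion. We thus assume $R=Q/I$, with $(Q,\fn,k)$ regular and $I\subseteq\fn^2$, and we fix minimal generators $x_1,\dots,x_e$ of $\fn$. A {\it minimal complex} is a complex $C$ of finite free modules, possibly unbounded, with $\dd C\subseteq\fm C$. Elements of complexes are taken to be homogeneous. The minimal free resolution of $k$ over $R$ is denoted $F$.

\begin{chunk}\label{star}
{\it Conditions on the resolution.}
Since $\Tor^R(\fm^n,k)=\HH(\fm^nF)$, the submodule $\fm^n$ is small in $\fm^{n-1}$ if and only if all cycles of $\fm^nF$ lie in $\dd(\fm^{n-1}F)$. We will compare this with the condition
\begin{equation}
u\in F_i,\quad i>0,\quad \dd u\in\fm^nF\quad\Longrightarrow\quad u\in\fm F\,.\tag{$*_n$}
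\end{equation}
In degree $i$, it says that $\Tor_i^R(k,R/\fm^n)\to\Tor_i^R(k,k)$ is zero or, dually, that $\Ext^i_R(k,k)\to\Ext^i_R(R/\fm^n,k)$ is zero. For $n=2$ it appears in \cite[\S2]{Sega}.
\end{chunk}

\begin{chunk}
{\it Liftings and Yoneda products.}
A {\it lifting} of a minimal complex $C$ is a graded free $Q$-module $G$ with an endomorphism $d$ of degree $-1$, such that $(G,d)$ reduces to $(C,\dd)$ modulo $I$. One exists, since matrices can be lifted, and it satisfies
$$
dG\subseteq\fn G\qquad\text{and}\qquad d^2G\subseteq IG\,.
$$
When $C=F$, we arrange that $d\colon G_1\to G_0=Q$ has matrix $(x_1\ \cdots\ x_e)$.

Set $E=\Ext_R(k,k)$. For a finite $R$-module $M$, the space $\Ext^i_R(M,k)$ is the $k$-dual of $\Tor_i^R(k,M)=\HH_i(F\otimes_RM)$, compatibly with connecting maps. In particular, if $G$ lifts $F$, then $E^i$ is dual to $G_i/\fn G_i$.
\end{chunk}

The next lemma is a local form of one half of a criterion of Cassidy and Shelton \cite[\S4]{CS}. Reading operators of degree $2$ from $d^2$ is an idea of Eisenbud \cite{Eisenbud}.

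\begin{lemma}\label{yoneda}
Let $G$ be a lifting of $F$ and let $u\in G_i$ with $i\ge2$. If all the functionals in $E^{i-1}E^1+E^{i-2}E^2$ vanish on $u$, then $du\in\fn^2G$ and $d^2u\in\fn IG$.
\end{lemma}

\begin{proof}
There are exact sequences of $R$-modules
$$
0\to\fn/\fn^2\to Q/\fn^2\to k\to0\,,\qquad
0\to I/\fn I\to\fn/\fn I\to R\to k\to0\,.
$$
Their connecting maps (iterated, for the second sequence)
\begin{align*}
\Tor_i^R(k,k)&\to\Tor^R_{i-1}(k,\fn/\fn^2)=\fn G_{i-1}/\fn^2G_{i-1}\,,\\
\Tor_i^R(k,k)&\to\Tor^R_{i-2}(k,I/\fn I)=IG_{i-2}/\fn IG_{i-2}
\end{align*}
send the class of $u$ to the classes of $du$ and $d^2u$. Up to sign, the dual maps are Yoneda products with the classes of the two sequences. As $\fn/\fn^2$ and $I/\fn I$ are finite sums of copies of $k$, the dual maps have images in $E^{i-1}E^1$ and $E^{i-2}E^2$. Hence the classes of $du$ and $d^2u$ are zero.
\end{proof}

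\begin{chunk}
{\it Golod and small homomorphisms.}
Put $\Po^R_M=\sum_i\dim_k\Tor_i^R(M,k)z^i$. A surjection $R\to S$ of local rings is {\it Golod} if
$$
\Po^S_k=\frac{\Po^R_k}{1-z(\Po^R_S-1)}\,,
$$
and it is {\it small} if the induced map $\Tor^R(k,k)\to\Tor^S(k,k)$ is injective.
\end{chunk}

The first assertion below is due to Avramov \cite[3.5]{small}.

\begin{lemma}\label{small}
If $\rho_n$ is Golod, then it is small. If $\rho_n$ is small, then $(*_n)$ holds.
\end{lemma}

\begin{proof}
Set $S=R/\fm^n$ and $A=S\otimes_RF$. Let $D$ be the minimal resolution of $k$ over $S$, and let $\alpha\colon A\to D$ be a chain map lifting the identity of $k$. Then $\rho_n$ is small if and only if $\alpha\otimes k$ is injective.

The homology of the cone $C$ of $\alpha$ is $\Tor^R_{>0}(S,k)$, shifted by one. It is a graded $k$-vector space with Hilbert series $z(\Po^R_S-1)$. Let $N$ be the Hilbert series of $\Ker(\alpha\otimes k)$. The spectral sequence $\Tor^S_p(\HH_q(C),k)\Rightarrow\HH_{p+q}(C\otimes k)$ gives the coefficientwise inequality
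$$
\Po^S_k-\Po^R_k+(1+z)N=\sum_i\dim_k\HH_i(C\otimes k)z^i\preccurlyeq z(\Po^R_S-1)\Po^S_k\,.
$$
If $\rho_n$ is Golod, this forces $N=0$.

Now let $u\in F_{>0}$ satisfy $\dd u\in\fm^nF$. Its image in $D$ is a cycle of positive degree, so it lies in $\dd D\subseteq\fm D$. If $\alpha\otimes k$ is injective, then $u\in\fm F$.
\end{proof}

The following is the last assertion of \cite[Proposition 2.3]{HS}. We prove it with the simplest case of Golod's construction \cite{Golod}.

\begin{lemma}\label{golod}
If $\fm^j$ is small in $\fm^{j-1}$, then $\rho_n$ is Golod for $j\le n\le 2j-2$.
\end{lemma}

\begin{proof}
Keep $S$ and $A$ as above. If $u\in F_{>0}$ represents a cycle of $A$, then $\dd u\in\fm^jF$. So $\dd u=\dd u'$ for some $u'\in\fm^{j-1}F$, and $u-u'$ is a boundary. Thus we can choose a graded free $S$-module $V$, with zero differential, and a chain map $\zeta\colon V\to\fm^{j-1}A$ inducing an isomorphism $k\otimes V\cong\HH_{>0}(A)$.

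Lift $k\otimes_Rk=k$ to a chain map $\mu\colon F\otimes_RF\to F$, and define a chain map
$$
\phi\colon A\otimes_SV\to A\,,\qquad \phi(a\otimes v)=\mu(a\otimes\zeta(v))\,.
$$
Since $\mu(1\otimes-)$ is homotopic to the identity, $\phi$ maps $\HH_0(A)\otimes V$ isomorphically onto $\HH_{>0}(A)$. The image of $\phi$ lies in $\fm^{j-1}A$ and $\fm^{2j-2}S=0$, so consecutive maps in
$$
\cdots\to A\otimes V\otimes V\xrightarrow{\ \phi\otimes V\ }A\otimes V\xrightarrow{\ \phi\ }A
$$
compose to zero. The total complex $D$ is minimal, $\HH_0(D)=k$, and the ranks of its terms have generating series $\Po^R_k/(1-z(\Po^R_S-1))$. It remains to prove $\HH_i(D)=0$ for $i>0$.

The complex $D$ is the cone of a map $D\otimes V\to A$ extending $\phi$, so there is an exact sequence
$$
(\HH(D)\otimes V)_i\to\HH_i(A)\to\HH_i(D)\to(\HH(D)\otimes V)_{i-1}\to\HH_{i-1}(A)\,.
$$
As $V$ lives in positive degrees, induction on $i$ shows that the two tensor products are $k\otimes V_i$ and $k\otimes V_{i-1}$. Hence the first map is surjective and the last is injective, and $\HH_i(D)=0$.
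\end{proof}

\section{Powers of the maximal ideal and the Yoneda algebra}

In this section $t\ge2$ is an integer with $I\subseteq\fn^t$. We establish Theorem 1 in the longer form found in \cite[Theorem 2.5]{HS}. Note that the lemma below applies to $F$, because each $x_j$ annihilates $k$.

\begin{lemma}\label{key}
Let $C$ be a minimal complex on which multiplication by each $x_j$ is homotopic to zero, and let $G$ be a lifting of $C$. For every $a\ge0$,
$$
u\in\fn^{a+1}G\ \text{ and }\ du\in\fn^{a+t}G\quad\Longrightarrow\quad u\in d(\fn^aG)+\fn^{a+t-1}G\,.
$$
In particular, if $u\in\fm C$ and $\dd u\in\fm^tC$, then $u\in\dd C+\fm^{t-1}C$.
\end{lemma}

\begin{proof}
Lift the homotopies to maps $h_j\colon G\to G$, so that $dh_j+h_jd\equiv x_j$ modulo $\fn^t$. Set $J_j=(x_1,\dots,x_j)+\fn^{a+t-1}$. We have $u\in J_eG$, and subtracting an element of $d(\fn^aG)$ preserves both hypotheses on $u$. It is therefore enough to show that such a subtraction moves $u$ from $J_jG$ into $J_{j-1}G$.

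Write $u\equiv x_jv$ modulo $J_{j-1}G$. Modulo $(x_1,\dots,x_{j-1})$, the hypotheses give $x_jv\in\fn^{a+1}G$ and $x_jdv\in\fn^{a+t}G$. In the regular local ring $Q/(x_1,\dots,x_{j-1})$, multiplication by $x_j$ raises orders by exactly one. So we may choose $v$ in $\fn^aG$, and we have $dv\in J_{j-1}G$. Therefore
$$
u\equiv x_jv\equiv d(h_jv)+h_j(dv)\equiv d(h_jv)\pmod{J_{j-1}G}\,,
$$
with $h_jv\in\fn^aG$. The last assertion is the case $a=0$, read modulo $I$.
\end{proof}

\begin{theorem}\label{K2}
Each of the following conditions is equivalent to $(*_t)$.
\begin{enumerate}[\quad\rm(1)]
\item $\fm^t$ is small in $\fm^{t-1}$.
\item $\rho_t$ is small.
\item $\rho_n$ is small whenever $n\ge t$.
\item $\rho_t$ is Golod.
\item $\rho_n$ is Golod whenever $t\le n\le2t-2$.
\item $E$ is generated by $E^1$ and $E^2$, and $I\cap\fn^{t+1}\subseteq\fn I$.
\end{enumerate}
\end{theorem}

\begin{proof}
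Let $G$ be a lifting of $F$.

$(*_t)\Rightarrow(1)$: A cycle of $\fm^tF$ has the form $\dd u$, and $u\in\fm F$ by $(*_t)$. Lemma \ref{key} gives $u\in\dd F+\fm^{t-1}F$, so $\dd u\in\dd(\fm^{t-1}F)$.

$(1)\Rightarrow(5)\Rightarrow(4)\Rightarrow(2)\Rightarrow(*_t)$: Apply Lemmas \ref{golod} and \ref{small}.

$(2)\Leftrightarrow(3)$: For $n\ge t$, the map $\rho_t$ factors through $\rho_n$.

$(*_t)\Rightarrow(6)$: Let $i\ge3$, and suppose $E^{i-1}E^1+E^{i-2}E^2$ vanishes on $u\in G_i$. By Lemma \ref{yoneda}, $du\in\fn^2G$ and $d(du)\in\fn^{t+1}G$. Lemma \ref{key}, applied to $du$ with $a=1$, gives $v\in\fn G$ with $d(u-v)\in\fn^tG$. Then $u\in\fn G$ by $(*_t)$. By duality $E^i=E^{i-1}E^1+E^{i-2}E^2$, so $E^1$ and $E^2$ generate $E$.

Next let $f\in I\cap\fn^{t+1}$, and write $f=dy$ with $y\in\fn^tG_1$. The image of $y$ in $F$ is a cycle, so $y\in du+IG_1$ for some $u\in G_2$. By $(*_t)$ we have $u\in\fn G$, and hence $f\in d^2u+\fn I=\fn I$.

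$(6)\Rightarrow(*_t)$: The map $E\to\Ext_R(R/\fm^t,k)$ of \ref{star} is left $E$-linear, and we have $E^{>0}=EE^1+EE^2$. So it suffices to check $(*_t)$ in degrees $1$ and $2$. In degree $1$ it holds because the $x_j$ generate $\fm$ minimally.

Let $u\in G_2$ satisfy $du\in\fn^tG_1$. Then $d^2u\in I\cap\fn^{t+1}\subseteq\fn I$, so $d^2u=dy$ with $y\in IG_1$. Thus $du-y$ is a relation on $x_1,\dots,x_e$, and so a combination of the Koszul relations. The coefficients lie in $\fn$, because $du-y\in\fn^2G_1$ and the Koszul relations are linearly independent in $\fn G_1/\fn^2G_1$. These relations are boundaries in $F$, so the image $\bar u$ of $u$ in $F$ satisfies $\dd\bar u\in\dd(\fm F)$. Hence $\bar u\in\fm F+\dd F=\fm F$.
\end{proof}

\begin{remark}\label{levin}
When $I=\fn^t$, condition (1) is trivial. Levin's theorem on the Yoneda algebra of $Q/\fn^t$, which is an input in \cite{HS}, is thus recovered as a special case.
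\end{remark}

\section{The case of compressed Gorenstein rings}

We first fix a convenient model of $F$, and then derive Theorem 2 from it.

\begin{chunk}\label{compressed}
{\it Compressed rings.}
Let $R$ be artinian and Gorenstein, with $e\ge2$. Its {\it socle degree} $s$ is defined by $\fm^s\ne0=\fm^{s+1}$. Throughout this section we assume that $s\ge2$ and that $R$ is {\it compressed}, which means that its length is
$$
\sum_{i=0}^s\min\left\{\binom{e-1+i}{e-1},\binom{e-1+s-i}{e-1}\right\}.
$$
Set $t=\lceil(s+1)/2\rceil$ and $r=s+1-t$. Thus $t\ge 2$, and $r=t-1$ or $r=t$ according as $s$ is even or odd. The length count in \cite[Proposition 4.2]{RS} gives
\begin{equation}\label{ann}
I\subseteq\fn^t,\qquad I\not\subseteq\fn^{t+1},\qquad\ann(\fm^t)=\fm^r,\qquad\ann(\fm^r)=\fm^t.
\end{equation}

Since $I$ has height $e\ge2$, a minimal generating set of $I$ has two members $f,f'$ with $f\notin\fn^{t+1}$. We may assume that
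$$
f\notin\fn^{t+1}+(f')\,.
$$
Indeed, if $f-qf'\in\fn^{t+1}$, then $q$ is a unit and we replace $f'$ by $f-qf'$.
\end{chunk}

\begin{chunk}\label{closure}
{\it The acyclic closure.}
Let $K=R\langle T_1,\dots,T_e\rangle$ be the Koszul complex, with $\dd T_j=x_j$. For $i=1,2,\dots$ in turn, adjoin variables of degree $i+1$ whose boundaries represent minimal generators of the $i$th homology of the algebra built so far. The variables are exterior in odd degrees and have divided powers in even degrees. By the theorem of Gulliksen and Schoeller \cite[6.3.1, 6.3.5]{IFR}, the result is a minimal free resolution of $k$, whatever choices are made. We take it as $F$.

We can choose {\it all variables of degree at least $2$ to have boundary in $\fm^{t-1}F$}. In degree $2$, use $\HH_1(K)\cong I/\fn I$: write each of the chosen generators of $I$ as $\sum a_jx_j$ with $a_j\in\fn^{t-1}$, and kill the cycle $\sum a_jT_j$. At a later stage, the algebra $C$ built so far is a subcomplex of a minimal resolution of $k$, and a direct summand of it as a module. So $C$ is minimal and its cycles of positive degree lie in $\fm C$. Multiplication by $T_j$ is a homotopy for $x_j$ on $C$, so by Lemma \ref{key} these cycles are homologous to cycles in $\fm^{t-1}C$.

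Let $g,g'$ be the cycles corresponding to $f,f'$, and $Y,Z$ the variables with $\dd Y=g$ and $\dd Z=g'$. Set $\omega=T_1\cdots T_e$ and let $\sigma$ generate $\fm^s$. The divided power monomials $w$ in the variables of degree at least $2$ form a $K$-basis of $F$. For each of them,
\begin{equation}\label{top}
\sigma\omega w\notin\dd(\fm^{r+1}F)\,.
\end{equation}
Indeed, $\fm^{r+1}\fm^{t-1}=0$, so $\dd(\sum b_ww)=\sum\dd(b_w)w$ when all $b_w$ lie in $\fm^{r+1}K$, and $K_e$ contains no nonzero boundary of $K$.
\end{chunk}

The next lemma is modeled on the known vanishing of $\Ext_R(k,R)\to\Ext_R(k,k)$ over singular rings; see \cite{Mart} and \cite[\S2]{AI}.

\begin{lemma}\label{dual}
If $\varphi\colon F_p\to R$ is linear and $\varphi(\dd F_{p+1})\subseteq\fm^t$, then $\varphi(F_p)\subseteq\fm$.
\end{lemma}

\begin{proof}
Let $G$ be the algebra over $Q$ on the same variables as $F$. Lift the boundaries of the variables, taking $dT_j=x_j$ and $dY=\sum a_jT_j$, where $\sum a_jx_j=f$. Extend $d$ by the Leibniz rule and by $dX^{(i)}=(dX)X^{(i-1)}$ for even variables $X$. Then $G$ is a lifting of $F$, the map $d^2$ is a derivation, and $d^2Y^{(i+1)}=fY^{(i)}$.

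Lift $\varphi$ to a map $\psi\colon G\to Q$ that is zero outside degree $p$. Then $\psi(dG)\subseteq\fn^t$, and so $\psi(d^2G)\subseteq\fn^{t+1}$. Suppose $\psi(G)\not\subseteq\fn$. For degree reasons there is a largest $i\ge 0$ such that $\psi(Y^{(i)}v)$ is a unit for some $v\in G$. We have
$$
f\,\psi(Y^{(i)}v)=\psi\big(d^2(Y^{(i+1)}v)\big)-\psi(Y^{(i+1)}d^2v)\,.
$$
Both terms on the right lie in $\fn^{t+1}$, the second because $d^2v\in\fn^tG$ and $i$ is largest. This contradicts $f\notin\fn^{t+1}$.
\end{proof}

Here are parts (1) and (2) of Theorem 2, together with the supplement about infinitely many degrees from \cite[Theorem 3.6]{HS}. Part (3) is in the corollary.

\begin{theorem}\label{main}
Let $R$ be as in {\rm\ref{compressed}}, with $s\ne3$.
\begin{enumerate}[\quad\rm(1)]
\item If $n=r+1$ or $n>s$, then $\fm^n$ is small in $\fm^{n-1}$. For every other $n\ge2$, infinitely many of the maps $\Tor_i^R(\nu_n,k)$ are nonzero.
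\item For $n\ge1$, the map $\rho_n$ is Golod exactly when $n\ge r+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For even $s$, the algebra $E$ is generated by $E^1$ and $E^2$. For odd $s\ge5$, it is not so generated if $I\cap\fn^{t+1}\subseteq\fn I$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(1), $\fm^t$ is small in $\fm^{t-1}$ exactly when $t=r+1$, that is, when $s$ is even. Now use Theorem \ref{K2}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
(1) The case $n>s$ is trivial. For $n=r+1$, let $c\in\fm^{r+1}F_p$ be a cycle; we must show $c\in\dd(\fm^rF)$. Since $R$ is the injective hull of $k$, it suffices to prove $\varphi(c)=0$ for each linear map $\varphi\colon F_p\to R$ vanishing on $\dd(\fm^rF_{p+1})$.

Set $C=\Hom_R(F,R)$. This is a minimal complex on which each $x_j$ is homotopic to zero. We have $\varphi\dd\in\fm^tC$ by \eqref{ann}, and then $\varphi\in\fm C$ by Lemma \ref{dual}. Lemma \ref{key} gives $\varphi=\eta\dd+\theta$ with $\eta\in C$ and $\theta\in\fm^{t-1}C$. Hence $\varphi(c)=\theta(c)\in\fm^{t-1}\fm^{r+1}=0$.

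For each remaining $n$ we exhibit, in infinitely many degrees, cycles of $\fm^nF$ outside $\dd(\fm^{n-1}F)$. Let $i\ge1$.

\smallskip
{\it Case 1: $2\le n\le t-1$.} Take $\dd Y^{(i)}\in\fm^{t-1}F$. It is not in $\dd(\fm F)$, since otherwise $Y^{(i)}\in\fm F+\dd F=\fm F$. (Divided powers are used in this way in \cite[\S4]{Sega}.)

\smallskip
{\it Case 2: $r+2\le n\le s$.} Take $\sigma\omega Y^{(i)}\in\fm^sF$ and apply \eqref{top}.

\smallskip
{\it Case 3: $n=t=r$.} Here $s=2t-1$, and $t\ge3$ because $s\ne3$. The module $M=\fn/(\fn^{t+1}+(f'))$ is annihilated by $\fn^t$, so it is an $R$-module, and $f$ spans a copy of $k$ in it. As $R$ is self-injective, there is a linear map $\lambda\colon M\to R$ with $\lambda(f)=\sigma$. Its values lie in $\ann(\fm^t)=\fm^t$. Let $c\in\fm^tK_{e-1}$ be the element with $T_jc=\lambda(x_j)\omega$ for all $j$. Then
$$
gc=\lambda(f)\omega=\sigma\omega\qquad\text{and}\qquad g'c=\lambda(f')\omega=0\,.
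$$
Differentiating $T_jT_lc=0$ gives $T_jT_l\,\dd c=\lambda(x_lx_j-x_jx_l)\omega=0$ for all $j,l$, so $\dd c=0$. (This is an explicit instance of Poincar\'e duality in Koszul homology \cite{AG}. Factorizations of the class of $\sigma\omega$ are also used in \cite{RS} and \cite{Gupta}.)

Take the cycle $cZ^{(i)}\in\fm^tF$. If it were $\dd b$ with $b\in\fm^{t-1}F$, then
$$
\sigma\omega Z^{(i)}=g\,\dd b=-\dd(gb)\in\dd(\fm^{2t-2}F)\,.
$$
Since $2t-2\ge t+1=r+1$, this contradicts \eqref{top}.

\smallskip
(2) By (1) and Lemma \ref{golod}, $\rho_n$ is Golod for $r+1\le n\le2r$. For $n>2r$ it is the identity, because $2r\ge s$. If $n\le t-1$, then $Y$ violates $(*_n)$, so $\rho_n$ is not Golod by Lemma \ref{small}. If $n=t=r$, then $\rho_n$ is not Golod by Case 3 and Theorem \ref{K2}.
\end{proof}

\begin{remark}\label{edge}
Over any local ring $\Tor^R_i(\nu_1,k)=0$ for all $i$, so the equivalence in Theorem 2(1) fails for $n=1$. The hypothesis $e\ge2$ belongs to the definition of compressed rings in \cite{RS}. If $e=1$, then $I=(x_1^{s+1})$ and $F_2\to F_1$ is multiplication by $x_1^s$. Hence $(*_n)$ fails for all $n\le s$, and parts (1) and (2) of Theorem 2 are false. Part (3) remains true in that case, by Remark \ref{levin}.
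\end{remark}

\begin{thebibliography}{99}

\bibitem{small} L.~L.~Avramov, {\it Small homomorphisms of local rings}, J. Algebra {\bf 50} (1978), 400--453.

\bibitem{IFR} L.~L.~Avramov, {\it Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 1--118.

\bibitem{AG} L.~L.~Avramov, E.~S.~Golod, {\it Homology algebra of the Koszul complex of a local Gorenstein ring}, Math. Notes {\bf 9} (1971), 30--32.

\bibitem{AI} L.~L.~Avramov, S.~B.~Iyengar, {\it Bass numbers over local rings via stable cohomology}, arXiv:1208.4458.

\bibitem{CS} T.~Cassidy, B.~Shelton, {\it Generalizing the notion of Koszul algebra}, Math. Z. {\bf 260} (2008), 93--114.

\bibitem{Croll} A.~Croll, R.~Dellaca, A.~Gupta, J.~Hoffmeier, V.~Mukundan, D.~Rangel Tracy, L.~M.~\c Sega, G.~Sosa, P.~Thompson, {\it Detecting Koszulness and related homological properties from the algebra structure of Koszul homology}, arXiv:1611.04001.

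\bibitem{Eisenbud} D.~Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. {\bf 260} (1980), 35--64.

\bibitem{Golod} E.~S.~Golod, {\it On the homologies of certain local rings}, Soviet Math. Dokl. {\bf 3} (1962), 745--748.

\bibitem{Gupta} A.~Gupta, {\it A criterion for modules over Gorenstein local rings to have rational Poincar\'e series}, arXiv:2603.03858.

\bibitem{HS} J.~Hoffmeier, L.~M.~\c Sega, {\it Conditions for the Yoneda algebra of a local ring to be generated in low degrees}, J. Pure Appl. Algebra {\bf 221} (2017), 304--315; arXiv:1403.7240.

\bibitem{Lescot} J.~Lescot, {\it S\'eries de Poincar\'e et modules inertes}, J. Algebra {\bf 132} (1990), 22--49.

\bibitem{Levin} G.~Levin, {\it Local rings and Golod homomorphisms}, J. Algebra {\bf 37} (1975), 266--289.

\bibitem{LevinExt} G.~Levin, {\it Finitely generated Ext algebras}, Math. Scand. {\bf 49} (1981), 161--180.

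\bibitem{Mart} A.~Martsinkovsky, {\it A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra {\bf 110} (1996), 9--13.

\bibitem{Roos} J.-E.~Roos, {\it Relations between the Poincar\'e--Betti series of loop spaces and of local rings}, Lecture Notes in Math. {\bf 740}, Springer, 1979, 285--322.

\bibitem{RS} M.~E.~Rossi, L.~M.~\c Sega, {\it Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. {\bf 259} (2014), 421--447.

\bibitem{Sega} L.~M.~\c Sega, {\it On the linearity defect of the residue field}, J. Algebra {\bf 384} (2013), 276--290.

\end{thebibliography}

\end{document}
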